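\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\hH}{\widehat H}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf \Large Twisted periodic algebras and\\[3pt] the fractional Calabi--Yau property}

\vspace{20pt}

\begin{minipage}{300pt} \footnotesize
ABSTRACT. The periodicity conjecture was recently disproved. We prove a corrected form of it in positive characteristic for a class of algebras defined by Galois coverings with arbitrary groups: a power of the twist equals a power of the inverse Nakayama automorphism. The class contains the counterexample. Within it, symmetric algebras and algebras of finite stable Calabi--Yau dimension are periodic.
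\end{minipage}
\end{center}

\section*{Introduction.}

Let $k$ be an algebraically closed field and $A$ a finite-dimensional self-injective $k$-algebra which is basic, connected and not semisimple. It is called \emph{twisted periodic} if $\Omega^h_{A^e}(A)\cong A_\sigma$ for some $h>0$ and some automorphism $\sigma$. This holds exactly when all simple modules are periodic \cite{GSS}. The algebra is \emph{periodic} if, in addition, $\sigma$ has finite order in $\Out(A)$. We write $D=\Hom_k(-,k)$ and $A^\vee=\Hom_{A^e}(A,A\otimes A)$. Then $DA\cong A_\nu$ and $A^\vee\cong A_{\nu^{-1}}$, where $\nu$ is the Nakayama automorphism.

K.~Erdmann and A.~Skowro\'nski \cite{ES1} defined the stable Calabi--Yau dimension of $A$ as the least $n\geq 0$ such that $\Omega^{-n}$ is a Serre functor of the stable module category. S.~O.~Ivanov and Y.~V.~Volkov \cite[Theorem 1.8]{IV} proved that $\Omega^{-n}$ is a Serre functor if and only if
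\begin{equation}\label{IV}
\Omega^{n+1}_{A^e}(A)\cong (A^\vee)_\psi
\end{equation}
for a \emph{stably inner} automorphism $\psi$, that is, one which induces a functor isomorphic to the identity on the stable category. So algebras of finite stable Calabi--Yau dimension are twisted periodic. The periodicity conjecture (see \cite{ES2,CDIM}) predicted that all twisted periodic algebras are periodic. A.~Dugas \cite{Du} proved this in finite representation type.

H.~Enomoto \cite{En} has found a counterexample. It exists whenever $k^*$ has an element of infinite order, and so in every characteristic. It is not symmetric, and it leaves open the conjecture for symmetric algebras and for algebras of finite stable Calabi--Yau dimension.

We propose that the right conclusion is a fractional form of \eqref{IV}, and we prove it for algebras with suitable coverings. By a \emph{covering} we mean a grading of the bound quiver of $A$ by an arbitrary group. It is \emph{aperiodic} if no simple module is periodic as a graded module. Every positive $\mathbb Z$-grading is aperiodic, but nonabelian groups give more: Enomoto's algebra has an aperiodic covering whose group is virtually a Heisenberg group. A covering is \emph{Schurian} if each homogeneous component of each $e_iAe_j$ has dimension at most one.

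\vspace{8pt}

\noindent{\bf Theorem \ref{main}.} {\it Let ${\rm char}\,k=p>0$, let $\Omega^h_{A^e}(A)\cong A_\sigma$, and let $A$ have an aperiodic covering. Assume one of the following conditions.
\begin{enumerate}
\item[(a)] The covering is Schurian.
\item[(b)] The elements $\nu$ and $\sigma$ of the algebraic group $\Out(A)$ are semisimple, and $p$ exceeds a constant depending only on $\dim A$ and $h$.
\end{enumerate}
Then $\Omega^{ah}_{A^e}(A)\cong (A^\vee)^{\otimes_A b}$ for some positive integers $a$ and $b$.}

\vspace{8pt}

In particular, the stable category of $A$ is fractionally Calabi--Yau, and the Nakayama automorphism is the only obstruction to periodicity.

\vspace{8pt}

\noindent{\bf Corollary \ref{cor}.} {\it Under the same assumptions, $A$ is periodic if and only if $\nu$ has finite order in $\Out(A)$. If $A$ is symmetric or has finite stable Calabi--Yau dimension, then it is periodic.}

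\vspace{8pt}

These results fall short of the full conjecture for symmetric algebras. We cannot remove the covering or the conditions (a) and (b). In characteristic zero we prove only that the eigenvalues involved are algebraic numbers (Proposition \ref{zero}), and not that they are roots of unity.

The first section attaches a finite-dimensional space $\hH_*(N)$ to every invertible graded bimodule $N$. The second proves the inequality $\dim\hH_*(N)\leq\dim\hH_*(N^{\otimes p})$. In the third we show that $DA$ is an isolated point of a jump locus of this dimension, so its orbit under the $p$-th power map is finite modulo $\Omega^h_{A^e}(A)$.

Several ideas are borrowed. The inequality and its use on jump loci are modelled on the work of R.~Pink and D.~Roessler \cite{PR} on line bundles. Jump loci were applied to the canonical bundle in \cite{CKP}. Inequalities of this kind for smooth proper algebras were studied by R.~Lipshitz and D.~Treumann \cite{LT}. Lemma \ref{free} follows A.~Mathew's proof \cite{Ma} of D.~Kaledin's degeneration theorem, and Proposition \ref{nil} adapts the trace vanishing argument of C.~Brav, Y.~Gao and Z.~Wang \cite{BGW}. Our algebras are not smooth, and their graded stable categories need not be finitely generated. Truncations of the periodic resolution take the place of smoothness.

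\section{Graded bimodules and stably inner automorphisms.}

We write $A=kQ/I$ with $I$ admissible, and compose paths from left to right. We denote by $J$ the radical, by $e_i$ the vertex idempotents, and by $d$ the dimension of $A$. For bimodules we abbreviate $X\otimes_AY$ to $XY$.

\subsection{Coverings.}

Let $G$ be a group with identity $\eps$. A covering is an assignment of degrees in $G$ to the arrows for which $I$ is homogeneous. Its quiver $\widetilde Q$ has vertex set $G\times Q_0$ and arrows $(g,s(\alpha))\to(g\deg\alpha,t(\alpha))$. The vertices correspond to the graded simple right modules.

A graded bimodule $X$ satisfies $A_fX_gA_{f'}\subseteq X_{fgf'}$. We write $\Hom^{\rm gr}$ for bimodule maps which preserve degrees, and we grade $DX$ by $(DX)_g=D(X_{g^{-1}})$. The indecomposable projective graded bimodules are the $Ae_i\otimes k_g\otimes e_jA$, where $k_g$ is a line of degree $g$. They are also injective.

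A graded bimodule $N$ is \emph{invertible} if it is isomorphic to some $A_\varphi$ when the grading is forgotten. It is then indecomposable and not projective, and it has a graded inverse $N^{-1}$. The functor $-\otimes_AN$ permutes the graded simple modules, and we denote this permutation by $\overline N$. It belongs to the group $\Pi$ of permutations of $G\times Q_0$ which commute with $G$ and preserve adjacency in $\widetilde Q$. Throughout the paper we put
$$M=DA.$$

\begin{lemma}\label{pic}
\begin{enumerate}
\item Only finitely many elements of $\Pi$ send a given vertex to a given vertex.
\item If $\overline N=1$, then $N\cong A_\varphi$ as graded bimodules, where $\varphi$ preserves degrees and fixes all $e_i$. If such a $\varphi$ is inner, then $A_\varphi\cong A$ as graded bimodules.
\item The bimodule $M$ and every invertible syzygy of $A$ commute, up to graded isomorphism, with every invertible graded bimodule.
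\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element of $\Pi$ is determined by its values on one vertex of each $G$-orbit. Since $Q$ is connected and $\widetilde Q$ is locally finite, one value leaves finitely many choices for the others.

(2) Lifting the top of $N$, we find $x\in\bigoplus_i(e_iNe_i)_\eps$ which generates $N$ freely on either side. Define $\varphi$ by $xa=\varphi(a)x$. Now suppose that $\varphi(a)y=ya$ for a unit $y$ and all $a$. Comparing degrees for homogeneous $a$ gives $\varphi(a)y_\eps=y_\eps a$. The element $y_\eps$ is a unit, since $y-y_\eps\in J$.

(3) The canonical isomorphisms $MN\cong D(N^{-1})\cong NM$ preserve degrees. If $L$ is an invertible $r$-th syzygy of $A$, then $LN$ and $NL$ are $r$-th syzygies of $N$ without projective summands. Hence they are isomorphic.
\end{proof}

\subsection{Hochschild homology in the identity degree.}

From now on we fix an aperiodic covering and an exact sequence of finite-dimensional graded bimodules
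\begin{equation}\label{res}
0\to L\to P_{h-1}\to\dots\to P_0\to A\to0
\end{equation}
with all $P_i$ projective and $L$ invertible. Aperiodicity implies that $\overline L$ has infinite order. Splicing gives a complete resolution $P$ of $A$ with $P_{i+jh}=P_iL^j$ for $0\leq i<h$ and $j\in\mathbb Z$.

For a graded bimodule $X$, the space $X/[A,X]$ is a direct sum over the conjugacy classes of $G$. We denote the summand of the class $\{\eps\}$ by $X_\natural$. For invertible $N$ we put
$$H_*(N)=H_*\big((P_{\geq0}N)_\natural\big),\qquad \hH_*(N)=H_*\big((PN)_\natural\big).$$
Thus $H_*(N)$ is the summand $\HH_*(A,N)_\eps$ of Hochschild homology, and $H_i(N)=\hH_i(N)$ for $i\geq1$. If $L'$ is an invertible $r$-th syzygy of $A$, the uniqueness of complete resolutions gives
\begin{equation}\label{shift}
\hH_{i+r}(N)\cong\hH_i(L'N).
\end{equation}
Adjunction gives
\begin{equation}\label{dual}
D\big((PN)_\natural\big)\cong\Hom^{\rm gr}(P,DN).
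\end{equation}

Let $F$ be the set of all $\pi\in\Pi$ which commute with $\overline L$ and have the following property: for some summand $Ae_a\otimes k_g\otimes e_bA$ of $P_0\oplus\dots\oplus P_{h-1}$, there is a path of length less than $d$ from the image of $(\eps,b)$ under $\pi$ to $(g^{-1},a)$. By Lemma \ref{pic}(1), the set $F$ is finite.

Only finitely many $j$ satisfy $\overline L{}^{j}\in FF^{-1}$. For each $f\in F$, there is at most one $j$ such that $\overline L{}^{-j}f$ has finite order. Let $j_0$ be the maximum of $|j|$ over all integers $j$ of these two kinds, and put $\ell=h(j_0+1)$.

\begin{lemma}\label{finite}
Let $N$ be an invertible graded bimodule.
\begin{enumerate}
\item If $(P_{i+jh}N)_\natural\neq0$ with $0\leq i<h$, then $\overline L{}^j\overline N\in F$.
\item The complex $(PN)_\natural$ is concentrated in an interval of length less than $\ell$. If $\overline N$ has finite order, it is concentrated in degrees less than $\ell$.
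\item For $j\gg0$ we have $H_*(L^jN)=0$ and $H_*(L^{-j}N)=\hH_*(L^{-j}N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A summand $Ae_a\otimes k_g\otimes e_bA$ of $P_i$ contributes the space $(e_bL^jNe_a)_{g^{-1}}$. The graded right module $e_bL^jN$ is the indecomposable projective at the image of $(\eps,b)$ under $\overline L{}^j\overline N$. This proves (1). Statement (2) follows from (1) and the choice of $\ell$. Replacing $N$ by $L^jN$ lowers all degrees by $jh$, which gives (3).
\end{proof}

\begin{lemma}\label{classes}
The map $H_0(M)\to\HH_0(A/J,M/JM)$ has nonzero kernel, and $\hH_{-1}(M^{-1})\neq0$.
\end{lemma}

\begin{proof}
Choose $f\in M$ with $f(J)=0$ and $f(1)=1$. Then $f$ has degree $\eps$ and lies in ${\rm soc}\,M\subseteq JM$. Evaluation at $1$ vanishes on $[A,M]$, so the class of $f$ is nonzero.

The map $\sum x\otimes y\mapsto(f\mapsto\sum xf(y))$ identifies $A^\vee$ with $M^{-1}$. Under this identification a term $x\otimes y$ has degree $\deg y\deg x$. Hence the natural isomorphism $\Hom_{A^e}(A,P)\cong P\otimes_{A^e}A^\vee$ restricts to $\Hom^{\rm gr}(A,P)\cong(PM^{-1})_\natural$. The inclusion $A\to P_{-1}$ is a cycle in this complex. It is not a boundary, because $P_0\to A$ does not split.
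\end{proof}

\subsection{Stably inner automorphisms.}

The next lemma is \cite[Corollary 2.11]{IV} with a weaker assumption.

\begin{lemma}\label{inner}
If $J^2\neq0$, then every stably inner automorphism $\psi$ is a product of an inner and a unipotent automorphism.
\end{lemma}

\begin{proof}
Since $\psi$ fixes the isomorphism class of each simple module $S_i$, we may assume that $\psi(e_i)=e_i$. Let $\eta$ be an isomorphism from the identity functor to the twist by $\psi$, and let $c_i\in k^*$ be its value on $S_i$.

A nonzero linear form $\lambda$ on $e_i(J/J^2)e_j$ defines a module $X$ of length two with top $S_i$ and socle $S_j$. This module is not projective, since a connected self-injective algebra with an indecomposable projective of length two has $J^2=0$. Hence no nonzero map $S_j\to X$ or $X\to S_i$ factors through a projective module, and the same holds for $X_\psi$. By naturality, a representative of $\eta_X$ acts by $c_i$ on the top and by $c_j$ on the socle. Therefore $c_i\lambda(\psi(a))=c_j\lambda(a)$ for all $a\in e_i(J/J^2)e_j$.

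So $\psi$ acts on $e_i(J/J^2)e_j$ by the scalar $c_j/c_i$. After composition with an inner automorphism it acts trivially on $A/J$ and $J/J^2$, and is then unipotent.
\end{proof}

\section{The Frobenius inequality.}

In this section ${\rm char}\,k=p>0$, and $W$ is the ring of Witt vectors of $k$.

\subsection{Lifts.}

We call $N$ \emph{liftable} if there are a $G$-graded $W$-algebra $A_W$ and a graded $A_W$-bimodule $N_W$, both finite and free over $W$, which reduce to $A$ and $N$.

\begin{lemma}\label{lift}
There is a number $p_1(d)$ with the following property for $p\geq p_1(d)$. Let $\tau$ be a diagonalizable automorphism which preserves degrees and fixes all $e_i$, and let $L'$ be an invertible syzygy of $A$. Then $M^r(L')^sA_\tau$ is liftable for all $r,s\in\mathbb Z$.
\end{lemma}

\begin{proof}
Choose a basis consisting of the $e_i$ and of homogeneous eigenvectors of $\tau$ in the spaces $e_iJe_j$. Consider the $\mathbb Z$-scheme of associative multiplication tables of size $d$ in which the structure constants that equal $0$ or $1$ in $A$ keep these values. For a given $d$ there are finitely many such schemes. By generic smoothness and noetherian induction, after inverting finitely many primes each of them is a finite union of smooth locally closed subschemes. For the remaining primes, Hensel's lemma lifts every $k$-point to a $W$-point.

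The resulting algebra $A_W$ is graded. The Teichm\"uller lifts of the eigenvalues define a lift of $\tau$. The bimodule $\Hom_W(A_W,W)$ lifts $M$. Graded projective covers lift by Nakayama's lemma, and so do syzygies. Finally, a $W$-free lift of an invertible bimodule is free of rank one on either side, so it is invertible.
\end{proof}

\begin{definition}
The prime $p$ is \emph{large} if $p\geq p_1(d)$ and $p>d(\ell+1)$.
\end{definition}

\subsection{Topological Hochschild homology.}

We recall the facts that we use. Here $N$ is a bounded complex of bimodules, tensor powers are derived, and $(-)^t$ is the Tate construction for the cyclic group $C_p$.

\begin{enumerate}
\item[(T1)] We have $\pi_*\THH(k)=k[\mu]$ with $\mu$ of degree $2$. The spectrum $\THH(A,N)$ is a bounded below $\THH(k)$-module, and $\THH(A,N)/\mu=\HH(A,N)$. The $p$-completion of $\THH(W)$ has $\pi_0=W$ and $\pi_i=0$ for $0<i<2p-1$. The two computations are due to M.~B\"okstedt; see \cite{BMS,Ma}.

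\item[(T2)] The class $\mu$ lifts to $\pi_2\THH(k)^{hS^1}$, and the canonical map sends this lift to zero in $\pi_2\THH(k)^t$. The Frobenius map induces an equivalence $\THH(k)[\mu^{-1}]\simeq\THH(k)^t$. See \cite[\S IV.4]{NS} and \cite[\S6]{BMS}.

\item[(T3)] The group $C_p$ acts on $\THH(A,N^p)$. There is a map
$$\Phi:\THH(A,N)\to\THH(A,N^p)^t,$$
natural in the pair $(A,N)$ and semilinear over the Frobenius of $\THH(k)$. It is obtained by applying the Tate diagonal to each term of the cyclic bar construction. See \cite[\S III.2]{NS} and \cite{KMN}.
\end{enumerate}

If $N$ is graded, the terms of total degree $\eps$ in the bar construction form a direct summand $\THH(A,N)_\eps$. By the naturality of the Tate diagonal, $\Phi$ maps it to $(\THH(A,N^p)_\eps)^t$. Similarly, compatible decreasing filtrations of $A$ and $N$ induce filtrations ${\rm Fil}^r$ of the bar constructions, and $\Phi$ maps ${\rm Fil}^r$ to $({\rm Fil}^{pr})^t$; compare \cite[Appendix A]{AMMN}.

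\begin{lemma}\label{perfect}
If $K$ is a bounded complex of finitely generated projective bimodules, then $\Phi$ induces an equivalence $\THH(A,K)[\mu^{-1}]\simeq\THH(A,K^p)^t$.
\end{lemma}

\begin{proof}
Both sides are exact functors of $K$. For the right side, a triangle $K'\to K\to K''$ gives a finite equivariant filtration of $\THH(A,K^p)$. Its outer layers are $\THH(A,K'^p)$ and $\THH(A,K''^p)$. The other layers are induced from the trivial group, so their Tate constructions vanish. It is therefore enough to treat $K=A\otimes_kA$.

Let $V$ be the vector space underlying $A$. The map $v\mapsto v\otimes1$ defines a morphism of pairs $(k,V)\to(A,K)$. For $r\geq1$ it induces an isomorphism $V^{\otimes r}\to\HH_*(A,K^r)=A^{\otimes r}$. By (T1), it induces an equivalence on $\THH$. This reduces the claim to the pair $(k,V)$ and, by exactness again, to $(k,k)$. That case is (T2).
\end{proof}

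\begin{lemma}\label{free}
Let $p$ be large, and let $N$ be invertible and liftable. Then $\pi_*\THH(A,N)_\eps$ is a free $k[\mu]$-module of rank $\dim H_*(N)$.
\end{lemma}

\begin{proof}
Put $X=\THH(A,N)_\eps$. It is bounded below, and $\pi_*(X/\mu)=H_*(N)$ is finite-dimensional. So $\pi_*X$ is a sum of $u$ free cyclic modules and of shifts of $k[\mu]/\mu^{r_1},\dots,k[\mu]/\mu^{r_v}$, where $u+2v=\dim H_*(N)$.

Put $R=\tau_{\leq2p-2}\THH(k)=\THH(k)/\mu^p$. By (T1), the ring map $\THH(W)\to R$ factors through $W$. Base change gives
$$X/\mu^p\simeq\THH(A_W,N_W)_\eps\otimes_{\THH(W)}R\simeq\HH(A_W/W,N_W)_\eps\otimes_WR.$$
The Hochschild complex over $W$ is quasi-isomorphic to a sum of shifts of $W$ and of cones of positive powers of $p$. Since $p=0$ in $\pi_0R$, the $R$-module $X/\mu^p$ is free. Reducing modulo $\mu$, we see that its rank is $u+2v$. Hence
$$p(u+2v)=\dim\pi_*(X/\mu^p)=pu+2\sum_i\min(r_i,p),$$
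and all $r_i\geq p$. A summand $k[\mu]/\mu^{r_i}$ produces two classes in $H_*(N)$ whose degrees differ by $2r_i+1>\ell$. By Lemma \ref{finite}(2), $v=0$.
\end{proof}

\subsection{The inequality and a vanishing theorem.}

\begin{theorem}\label{ineq}
Let $p$ be large, and let $N$ be invertible and liftable. Then the map
$$\pi_*\THH(A,N)_\eps\longrightarrow\pi_*\big(\HH(A,N^p)_\eps\big)^t$$
induced by $\Phi$ is injective, and
$$\dim H_*(N)\leq\dim H_*(N^p),\qquad\dim\hH_*(N)\leq\dim\hH_*(N^p).$$
\end{theorem}

\begin{proof}
Put $X=\THH(A,N)_\eps$, $Y=\THH(A,N^p)_\eps$ and $C=\HH(A,N^p)_\eps$. Let $K$ be the complex $P_{jh-1}N\to\dots\to P_0N$. There is a triangle
$$L^jN[jh-1]\to K\to N.$$
The fibre of $K^p\to N^p$ is an iterated extension of shifts of $L^{ij}N^p$ with $1\leq i\leq p$. By Lemma \ref{finite}(3), we can choose $j$ so that $H_*$ vanishes on all these bimodules and on $L^jN$. By (T1), the map $K\to N$ then induces equivalences $\THH(A,K)_\eps\simeq X$ and $\THH(A,K^p)_\eps\simeq Y$. The second one is $C_p$-equivariant. Restricting the equivalence of Lemma \ref{perfect} to the summands of degree $\eps$, we see that
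$$\Phi:\pi_*X[\mu^{-1}]\to\pi_*Y^t$$
is injective. By Lemma \ref{free}, $\pi_*X$ embeds into $\pi_*X[\mu^{-1}]$.

By (T2), there is an equivariant triangle $Y[2]\to Y\to C$ whose first map is zero on the homotopy groups of the Tate constructions. We obtain exact sequences
$$0\to\pi_iY^t\to\pi_iC^t\to\pi_{i-3}Y^t\to0,$$
which prove the first statement. Since $k$ is perfect, semilinear injections do not decrease dimensions. Therefore
$$\dim H_*(N)\leq\dim\pi_0Y^t+\dim\pi_{-3}Y^t=\dim\pi_0C^t\leq\dim H_*(N^p).$$
The last step follows from the Tate spectral sequence of $C$, because each Tate cohomology group of a $kC_p$-module has dimension at most that of the module.

To obtain the inequality for $\hH$, apply this to $L^{-j}N$ with $j\gg0$, and use Lemma \ref{finite}(3) and \eqref{shift}. This bimodule is liftable, since $L$ lifts over any lift of $A$.
\end{proof}

\begin{proposition}\label{nil}
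Let $p$ be large, let $N$ be invertible and liftable, and let $\overline N$ have finite order. Then the map $H_*(N)\to\HH_*(A/J,N/JN)$ is injective. In particular, $H_i(N)=0$ for $i>0$.
\end{proposition}

\begin{proof}
We keep the notation $X$ and $C$, and filter $A$ and $N$ by $J^r$ and $J^rN$. Then ${\rm Fil}^1X$ is the fibre of the map from $X$ to $X_0=\THH(A/J,N/JN)_\eps$. The module $\pi_*X_0$ is free over $k[\mu]$ on classes of degree zero, and $\pi_0X\to\pi_0X_0$ is onto.

Suppose that $\xi\in H_i(N)$ is a nonzero element of the kernel. By Lemma \ref{free}, it lifts to some $x\in\pi_iX$. Subtracting a multiple of $\mu$, we may assume that $x$ maps to zero in $\pi_iX_0$. Then $x$ is nonzero and comes from ${\rm Fil}^1X$. So its image in $\pi_iC^t$ comes from $({\rm Fil}^pC)^t$.

The filtered bimodule $N$ is free of rank one on either side, so the filtration induced on $N^p$ is again the radical filtration. Thus ${\rm Fil}^pC$ is computed by the terms of filtration at least $p$ in the spaces $N^p\otimes A^{\otimes r}$. These terms vanish unless $(r+1)d\geq p$, which forces $r>\ell$. By Lemma \ref{finite}(2), $C$ has homology only in degrees less than $\ell$. Hence the map ${\rm Fil}^pC\to C$ is zero in the derived category of $kC_p$. So $x$ has zero image in $\pi_iC^t$, which contradicts Theorem \ref{ineq}.
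\end{proof}

\section{Twisted periodic algebras.}

\subsection{Comparison of degrees.}

\begin{proposition}\label{degrees}
Let ${\rm char}\,k=p$ be large.
\begin{enumerate}
\item There are positive integers $l,m$ with $\overline M{}^l\,\overline L{}^m=1$.
\item If $n\geq1$ and $\Omega^{n+1}_{A^e}(A)$ is invertible, then $(n+1)l\neq hm$.
\end{enumerate}
\end{proposition}

\begin{proof}
All bimodules below are liftable by Lemma \ref{lift}.

(1) By Lemma \ref{classes} and Theorem \ref{ineq}, $H_*(M^{p^i})\neq0$ for all $i\geq0$. By Lemma \ref{finite}(1), there are $j_i\geq0$ with $\overline L{}^{j_i}\overline M{}^{p^i}\in F$. Some element of $F$ occurs infinitely often, so it occurs for some $i<i'$ with $j_i\leq j_{i'}$. This gives a relation with $l>0$ and $m\geq0$. If $m=0$, then $\overline M$ has finite order, and Proposition \ref{nil} contradicts Lemma \ref{classes}.

(2) Put $L'=\Omega^{n+1}_{A^e}(A)$ and $N=(ML')^{-1}$. By \eqref{shift} and Lemma \ref{classes}, we have $H_n(N)\cong\hH_{-1}(M^{-1})\neq0$. By Proposition \ref{nil}, $\overline N$ has infinite order. Since $(L')^h\cong L^{n+1}$, we have $\overline N{}^{hl}=\overline L{}^{hm-(n+1)l}$, so this exponent is not zero.
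\end{proof}

Whenever a relation as in (1) exists, we take the one with the least $l$. By Lemma \ref{pic}(2), there is a graded isomorphism
\begin{equation}\label{phi}
M^lL^m\cong A_\varphi,
\end{equation}
where $\varphi$ preserves degrees and fixes all $e_i$. In $\Out(A)$ we have $\varphi=\nu^l\sigma^m$.

\begin{lemma}\label{diag}
In any characteristic, $\varphi$ can be chosen diagonalizable if the covering is Schurian, or if $\nu$ and $\sigma$ are semisimple in $\Out(A)$.
\end{lemma}

\begin{proof}
The Schurian case is clear. In the second case, $\nu^l\sigma^m$ is semisimple, because $\nu$ is central in $\Out(A)$. Take the Jordan decomposition $\varphi=\varphi_s\varphi_u$ in the algebraic group of automorphisms which preserve degrees and fix all $e_i$. Then $\varphi_u$ is inner, and by Lemma \ref{pic}(2) we may replace $\varphi$ by $\varphi_s$.
\end{proof}

\subsection{The jump locus.}

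\begin{proposition}\label{jump}
Let ${\rm char}\,k=p$ be large and prime to $l$, and let $\varphi$ in \eqref{phi} be diagonalizable. Then $\varphi$ has finite order in $\Out(A)$.
\end{proposition}

\begin{proof}
Let $T$ be the Zariski closure of the group generated by $\varphi$. It is a diagonalizable group. For $\tau\in T$ put $\delta(\tau)=\dim\hH_*(MA_\tau)$. By \eqref{dual}, this is the total dimension of the cohomology of the complex
$$C(\tau)=\Hom^{\rm gr}(P,A_{\tau^{-1}}).$$
This complex is finite-dimensional. Its terms do not depend on $\tau$, and its differentials are regular functions of $\tau$. So $\delta$ is upper semicontinuous, and the set
$$Z=\{\tau\in T\mid\delta(\tau)\geq\delta(1)\}$$
is closed.

Let $Y$ be an irreducible component of $Z$ which contains $1$. We claim that $Y$ consists of inner automorphisms. On a neighbourhood of $1$ in $Y$ the function $\delta$ is constant. The rank of each differential is lower semicontinuous, so these ranks are also constant near $1$ in $Y$. Hence the spaces of $0$-cocycles, which are the spaces $\Hom^{\rm gr}(A,A_{\tau^{-1}})$, form a vector bundle there. The identity of $A$ extends to a local section, and this section is an isomorphism near $1$. So a dense subset of $Y$ consists of inner automorphisms. Inner automorphisms form a closed subgroup, and the claim follows.

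Choose a power $q$ of $p$ with $q=1+lc$ and $c>0$. By \eqref{phi} and Lemma \ref{pic}(3),
$$(MA_\tau)^q\cong L^{-mc}MA_{\varphi^c\tau^q}.$$
Put $\Psi(\tau)=\varphi^c\tau^q$. All powers of $MA_\tau$ are liftable by Lemma \ref{lift}. So repeated use of Theorem \ref{ineq}, together with \eqref{shift}, gives $\delta(\tau)\leq\delta(\Psi(\tau))$. Thus $\Psi(Z)\subseteq Z$.

Since $T$ is diagonalizable and $q$ is a power of the characteristic, $\Psi$ is a finite bijective morphism, and hence a homeomorphism of $T$. The descending chain of closed sets $\Psi^s(Z)$ stabilizes, so $\Psi(Z)=Z$. Therefore $\Psi$ permutes the irreducible components of $Z$, and $\Psi^s(Y)=Y$ for some $s>0$. It follows that
$$\Psi^s(1)=\varphi^{c(1+q+\dots+q^{s-1})}$$
lies in $Y$, and so is inner.
\end{proof}

\subsection{Characteristic zero.}

If $\varphi$ is diagonalizable, we choose bases of eigenvectors in the spaces $e_i(J/J^2)e_j$ and regard them as the arrows of $Q$. Composing $\varphi$ with conjugation by a suitable element $\sum c_ie_i$, we can make the eigenvalues equal to $1$ on a spanning tree. We then call $\varphi$ \emph{normalized}. An inner automorphism which fixes all $e_i$ acts on $e_i(J/J^2)e_j$ by a scalar of the form $c_j/c_i$. So an inner power of a normalized $\varphi$ is the identity.

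\begin{proposition}\label{zero}
Let ${\rm char}\,k=0$. Then both statements of Proposition \ref{degrees} hold. If $\varphi$ in \eqref{phi} is diagonalizable and normalized, then its eigenvalues are algebraic over $\mathbb Q$.
\end{proposition}

\begin{proof}
Choose a finitely generated subring $R\subset k$ over which the graded bound quiver algebra $A$ and the sequence \eqref{res} are defined. For statement (2), include also a resolution ending in $\Omega^{n+1}_{A^e}(A)$. After enlarging $R$, we may assume that all terms and radical layers are free over $R$, that the sequences are exact, and that the invertible bimodules are invertible over $R$. Then all geometric fibres satisfy our standing assumptions, with the same $d$, $F$, $\overline L$ and $\overline M$. Applying Proposition \ref{degrees} to a fibre of large characteristic proves the first assertion.

Enlarge $R$ so that the isomorphism \eqref{phi} and an eigenbasis of $\varphi$ are defined over it. Suppose that an eigenvalue $\lambda$ is transcendental. The image of ${\rm Spec}\,R\to{\rm Spec}\,\mathbb Z[\lambda]$ contains a nonempty open set. So for all but finitely many $p$ there is a geometric point of characteristic $p$ at which $\lambda$ is transcendental over $\mathbb F_p$. Take $p$ large and prime to $l$. By Proposition \ref{jump}, a power of $\varphi$ is inner on this fibre, and hence is the identity. This contradicts the transcendence of $\lambda$.
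\end{proof}

\subsection{The main theorem.}

\begin{theorem}\label{main}
Let ${\rm char}\,k=p>0$, let $\Omega^h_{A^e}(A)\cong A_\sigma$, and let $A$ have an aperiodic covering. Assume one of the following conditions.
\begin{enumerate}
\item[(a)] The covering is Schurian.
\item[(b)] The elements $\nu$ and $\sigma$ of the algebraic group $\Out(A)$ are semisimple, and $p$ exceeds a constant depending only on $\dim A$ and $h$.
\end{enumerate}
Then $\Omega^{ah}_{A^e}(A)\cong (A^\vee)^{\otimes_A b}$ for some positive integers $a$ and $b$.
\end{theorem}

\begin{proof}
We show in each case that both statements of Proposition \ref{degrees} hold for a suitable covering, and that $\varphi$ has finite order $s$ in $\Out(A)$. Then \eqref{phi} gives the theorem with $a=ms$ and $b=ls$. We fix a basis of $A$ consisting of paths, and take for \eqref{res} the beginning of the minimal resolution.

(a) A product of two basis elements is a multiple of a single basis element. So every associativity condition has the form $c_1c_2=c_3c_4$, where zero factors are allowed. The Teichm\"uller lifts of the structure constants therefore define a graded algebra $A_W$. As in Lemma \ref{lift}, the bimodule $M$ and the minimal resolution lift to $A_W$, and invertible bimodules have invertible lifts.

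The geometric generic fibre of $A_W$ satisfies our standing assumptions, with the same $\overline L$ and $\overline M$. So Proposition \ref{zero} gives both statements of Proposition \ref{degrees}. The proof of Lemma \ref{pic}(2) gives \eqref{phi} over $W$. The automorphism $\varphi$ of $A_W$ is diagonal in our basis, and we can normalize it over $W$. By Proposition \ref{zero}, its eigenvalues are units of $W$ which are algebraic over $\mathbb Q$. Their residues are then nonzero and algebraic over $\mathbb F_p$, so they are roots of unity.

(b) Let $G_0$ be the group generated by the arrows, with a relation $bb'=b''$ whenever the basis path $b''$ occurs in the product of the basis paths $b$ and $b'$. Then $A$ is $G_0$-graded, and the given covering is induced by a homomorphism $G_0\to G$. So the $G_0$-covering is aperiodic, and we may assume that $G=G_0$.

For a given $d$, there are finitely many possibilities for $Q$, for the basis and for this presentation of $G$. The dimensions of $P_0,\dots,P_{h-1}$ are bounded in terms of $d$ and $h$. The degrees of their homogeneous elements are words of bounded length in the arrows. Hence, for given $d$ and $h$, there are finitely many possibilities for $F$, $\overline L$ and $\overline M$. The same then holds for $\ell$, and for $l$ when it exists. So beyond a constant depending on $d$ and $h$, the prime $p$ is large and prime to $l$. It remains to apply Proposition \ref{degrees}, Lemma \ref{diag} and Proposition \ref{jump}.
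\end{proof}

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}, $A$ is periodic if and only if $\nu$ has finite order in $\Out(A)$. If $A$ is symmetric or has finite stable Calabi--Yau dimension, then it is periodic.
\end{corollary}

\begin{proof}
We have $\sigma^a\nu^b=1$ in $\Out(A)$ with $a,b>0$. This proves the first statement and the symmetric case.

Suppose that the stable Calabi--Yau dimension is $n<\infty$. If $J^2=0$, then $A$ is a Nakayama algebra and is periodic \cite{Du}. Otherwise no syzygy $\Omega S_i$ is simple, so $n\geq1$. Let $\psi$ be as in \eqref{IV}. In characteristic $p$ unipotent automorphisms have finite order, so $\psi$ has finite order in $\Out(A)$ by Lemma \ref{inner}. The $h$-th tensor power of \eqref{IV} gives $\sigma^{n+1}\nu^h=\psi^h$ in $\Out(A)$. With $a=ms$ and $b=ls$ as in the last proof, we obtain
$$\psi^{hb}=\sigma^{(n+1)b}\nu^{hb}=\sigma^{s((n+1)l-hm)}.$$
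The exponent on the right is not zero by statement (2) of Proposition \ref{degrees}. Hence $\sigma$ has finite order.
\end{proof}

\subsection{Example: Enomoto's algebra.}

The algebra $\Lambda(q)$ of \cite{En} has vertices $i\in\mathbb Z/3$ and arrows $\alpha_i,\beta_i:i\to i+1$. With the indices of arrows omitted, its relations starting at $i$ are
$$\alpha\alpha=q_i^{-1}\beta\alpha\beta\alpha\beta,\qquad\beta\beta=q_i\,\alpha\beta\alpha\beta\alpha,\qquad\alpha\alpha\beta=\beta\beta\alpha=0,$$
where $q_1=q$ and $q_2=q_3=1$. It is twisted periodic with $h=4$, and it is not periodic when $q$ has infinite order.

Put $\deg\alpha_i=x$ and $\deg\beta_i=y$. The relations are homogeneous if $x^3=y^3=(xy)^3$. To find such elements, take the Heisenberg group $\mathbb C\times\mathbb R$ with the product
$$(v,t)(v',t')=(v+v',\ t+t'+{\rm Im}(\bar vv')).$$
Extend it by an element $\rho$ of order three which acts by $(v,t)\mapsto(\omega v,t)$, where $\omega=e^{2\pi i/3}$. Put $c={\rm Im}\,\omega$, $x=(0,2c/3)\rho$ and $y=(1,c/3)\rho$. A direct computation gives
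$$x^3=y^3=(xy)^3=(0,2c).$$
This element $z$ is central and has infinite order.

By \cite[\S2]{En}, the module $e_i\Lambda(q)$ has a basis consisting of $e_i$, the ten alternating paths of lengths $1,\dots,5$, and a socle element of degree $z$. The $\mathbb C$-components of the degrees of the alternating paths are
$$0,\ 1,\ 1+\omega,\ 1+\omega^2;\qquad \omega,\ 1,\ 1+\omega,\ 0;\qquad \omega,\ -\omega$$
for the paths ending at $i+1$, at $i+2$ and at $i$ respectively. So the covering is Schurian. The resolution in \cite[\S3]{En} shows that $\Omega^4S_i$ is $S_i$ placed in degree $z^2$. So the covering is aperiodic, with $l=2$ and $m=1$.

Thus in every positive characteristic Theorem \ref{main} applies to $\Lambda(q)$, and $\nu^2\sigma$ has finite order in $\Out(\Lambda(q))$. For $q$ of infinite order, the Nakayama automorphism accounts for the failure of periodicity, and Corollary \ref{cor} shows that the stable Calabi--Yau dimension of $\Lambda(q)$ is infinite.

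\end{document}
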